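\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\cK}{\mathcal K}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fM}{\mathfrak M}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Herm}{\mathrm{Herm}}

\begin{document}

\title{Self-Calibrated Determination of the Quantum Instrument\\
of a Non-ideal Stern--Gerlach Device of Arbitrary Spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tomography of a non-ideal Stern--Gerlach filter usually either trusts the
incoming states or leaves a gauge freedom. We show that successive
measurements, interleaved with two fixed spin rotations, can avoid both.
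For every spin $j$ they determine the instrument, the source and the rotations
among all quantum models of dimension $2j+1$, up to a unitary or antiunitary
change of basis. It is enough that one exit port has a single invertible Kraus
operator and a transmission that depends on the vector polarization. The
non-ideality can have any size, and the other ports and the source are
arbitrary. Among ports with one invertible Kraus operator we find exactly
those that have this calibrating property. The reconstruction error is linear
in the error of finitely many probabilities. For spin $1/2$ the Kraus
parameters are given in closed form.
\end{abstract}

\maketitle

\section{Introduction}

Operational quantum physics represents a measuring device by an instrument,
a family of completely positive maps that gives both the outcome probabilities
and the outgoing states \cite{DL,Kraus,BGL}. Sturzu \cite{Sturzu} asked how
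the instrument of an imperfect Stern--Gerlach (SG) filter can be found from
single and successive measurements with rotated devices. For spin $1/2$, known
incoming states and one Kraus operator per outcome, he gave relations of first
order in the non-ideality. He left open the full quadratic problem.

An arbitrary instrument can now be reconstructed if the incoming states are
trusted \cite{Pereira,Stricker}. Gate set tomography drops this trust
\cite{BK,Nielsen,Rudinger,Wysocki}, but its answer is defined only up to a
similarity transformation, or gauge. Error rates depend on the gauge, and
positivity generally confines them only to intervals \cite{Lin}. For example,
Chu \emph{et al.} \cite{Chu} determine a $Z$-twirled qubit instrument from three
successive measurements, up to one such interval.

The gauge is known to reduce to a change of basis under strong conditions.
These involve suitable pure states and sharp measurements, or controls that
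generate every unitary \cite{BK,RenLi,Brieger}. Particular ideal gate sets
\cite{Noller} and particular qubit instruments \cite{Mohan,Miklin} have been
certified from a dimension assumption, and instruments can also be certified
by Bell tests \cite{Wagner}. A non-ideal SG experiment with $j\ge1$ has none
of these resources. Its controls form a three-dimensional subgroup of the
unitary group. If the source has full rank and the Kraus operators are
invertible, no sequence prepares a pure state and no outcome has probability
zero.

Here it is proved that such an experiment nevertheless calibrates itself, with
an error bound of linear order. The main case is that of a leaky port with
$j\ge1$. For $j=1/2$, and for nondemolition ports, the uniqueness statement is a
short step from the criteria above and from purification by repeated
measurement \cite{MK,LLM}. The proof uses the linear inversion of gate set
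tomography \cite{BK}, a classification of Dynkin \cite{Dynkin,Katz}, and a
theorem of Gichev on zeros of eigenfunctions \cite{Gichev}.

\section{Description of the uncalibrated experiment}

Let $d=2j+1\ge2$. Denote by $\vec J$ the spin operators on $\mathbb C^d$, by
$U_g$ the representation of $SU(2)$, and by $|m\rangle$ the eigenvectors of
$J_z$. Put $P_m=|m\rangle\langle m|$ and $P=P_j$. A superoperator is a linear
map on the real space $\Herm$ of Hermitian matrices, and
$\cK_M(Z)=MZM^\dagger$. We use Hilbert--Schmidt norms. Any other norm changes
only the constants below.

Under rotations, $\Herm$ splits into $d$ inequivalent, absolutely irreducible
multipole sectors, with projectors $\Pi_0,\dots,\Pi_{2j}$. A superoperator that
commutes with rotations is therefore self-adjoint and of the form
\begin{equation}
D=\sum_{\ell=0}^{2j}\lambda_\ell\Pi_\ell .\label{cov}
\end{equation}
The rotated copies of $P$ span $\Herm$, so such a map is fixed by $D(P)$.
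Time reversal is $\Theta(X)=\theta X\theta^{-1}$, where $\theta$ is antiunitary
and $\Theta(\vec J)=-\vec J$. On $\Herm$ it has the form (\ref{cov}) with
$\lambda_\ell=(-1)^\ell$.

A \emph{model} $\fM$ consists of a state $\rho$, two channels $\cR_1,\cR_2$,
and an instrument $\cI_1,\dots,\cI_r$ on $\mathbb C^d$. We call $\cI_a$ a
\emph{port} and $\cI_a^\dagger(1)$ its effect. The $r+2$ maps are written
$\Phi_x$ and their labels $x$ are called letters. A word $w=x_1\cdots x_n$ has
probability
\begin{equation}
p(w)=\Tr\Phi_w(\rho),\qquad \Phi_w=\Phi_{x_n}\cdots\Phi_{x_1}.
\end{equation}
Each port letter in $w$ is one \emph{pass} through the device.

In a \emph{spin model}, $\cR_i=\cK_{U_{g_i}}$, where $g_1,g_2$ generate a dense
subgroup of $SU(2)$. Rotations by one radian about the $z$ and $x$ axes will
do. A closed subsemigroup of a compact group is a group, so products of
$\cR_1$ and $\cR_2$ approximate every rotation.

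A \emph{Wigner map} $\cW$ is conjugation by a unitary or an antiunitary. It
turns a model into an equivalent one with the same probabilities. We define
\begin{equation}
\dist(\fM,\fM')=\min_{\cW}\max_x
\bigl\{\|\rho'-\cW\rho\|,\|\Phi'_x-\cW\Phi_x\cW^{-1}\|\bigr\}.
\end{equation}
By Schur's lemma, the only Wigner maps commuting with all rotations are $\id$
and $\Theta$. Once the axes are named, equivalence thus leaves only the choice
of which direction is called up.

We call a port \emph{calibrating} if it is of one of two types.
\begin{enumerate}
\item[(I)] It equals $\cK_A$, where $A$ is invertible, $A$ is not a multiple of
a unitary, and $\Theta(A)$ is not a multiple of $A$.
\item[(II)] After composition with suitable rotations on both sides, its Kraus
operators (any number of them) commute with $J_z$, and the eigenvalues of its
effect satisfy $f_j>f_m$ for all $m\ne j$.
\end{enumerate}
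An invertible $A$ is of type (I) whenever $\Tr(A^\dagger A\vec J)\ne0$, which
holds for almost every $A$. Type (II) includes the top port of the ideal filter,
also with readout errors and dephasing. For $j=1/2$, every port with one Kraus
operator and an effect not proportional to $1$ is calibrating: it is of type
(I) if the operator has rank two and of type (II) if it has rank one.

The next section shows that one calibrating port determines the whole model.

\section{Results for the arbitrary non-ideality case}

\begin{theorem}
Let $\fM$ be a spin model with a calibrating port.

(a) There are words $u_1,\dots,u_{d^2}$ and $v_1,\dots,v_{d^2}$, with $u_1$ and
$v_1$ empty, for which the matrix $\mathsf H_{ki}=p(u_iv_k)$ is invertible.
They can be chosen with at most $d-1$ passes each.

(b) For any words with $u_1,v_1$ empty and $\mathsf H$ invertible, there is a
constant $C$ such that every model $\fM'$ on $\mathbb C^d$ satisfies
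\begin{equation}
\dist(\fM,\fM')\le C\max_{i,k,x}\,|p(u_ixv_k)-p'(u_ixv_k)| .\label{main}
\end{equation}
Here $x$ runs over the letters and the empty word.
\end{theorem}

Thus $(r+3)d^4$ probabilities, with at most $4j+1$ passes each, determine
$\fM$ up to equivalence. Only the dimension of $\fM'$ is assumed. Its channels
need not be rotations and its ports can have any Kraus rank. The condition on
$\mathsf H$ is a condition on the observed probabilities.

We first solve the spin-$1/2$ case explicitly. The theorem is proved in
Secs.~\ref{sgroup}--\ref{sproof}, and its hypotheses are examined in
Sec.~\ref{ssharp}.

\subsection{Closed formulae for spin $1/2$}

In this subsection the rotations are taken as known. A port maps
$\frac12(1+\vec k\cdot\vec\sigma)$ to
\begin{equation}
\tfrac12\bigl[p_a+\vec\xi_a\cdot\vec k+
(\vec\zeta_a+T_a\vec k)\cdot\vec\sigma\bigr].
\end{equation}
Let $\langle\cdot\rangle$ be the average over the twelve rotations of a regular
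tetrahedron. Then $\langle R\rangle=0$ and
$\langle R_{ik}R_{ln}\rangle=\frac13\delta_{il}\delta_{kn}$. A random one of
these rotations makes any source unpolarized.

A single measurement now gives $p_a$. Successive measurements separated by
rotations $R,R'$ give
\begin{align}
p(a,b|R)&=p_ap_b+\vec\xi_b\cdot R\vec\zeta_a,\\
p(a,b,c|R,R')&=p_c\,p(a,b|R)\nonumber\\
&\quad+\vec\xi_c\cdot R'(p_a\vec\zeta_b+T_bR\vec\zeta_a).
\end{align}
Hence
\begin{equation}
N_{ba}:=3\langle p(a,b|R)\,R\rangle=\vec\xi_b\vec\zeta_a^{\,T}.
\end{equation}
Suppose that the port $\uparrow$ has one Kraus operator $A$, with $A^\dagger A$
not proportional to $1$. Since $A^\dagger A$ and $AA^\dagger$ have the same
spectrum, $|\vec\xi_\uparrow|=|\vec\zeta_\uparrow|=\kappa>0$. So
$N_{\uparrow\uparrow}$ determines these two vectors up to a common sign, which
is the choice of time reversal. For every port,
\begin{align}
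\vec\xi_b&=\kappa^{-2}N_{b\uparrow}\vec\zeta_\uparrow,\qquad
\vec\zeta_b=\kappa^{-2}N_{\uparrow b}^T\vec\xi_\uparrow,\label{sol1}\\
T_b&=9\kappa^{-4}\bigl\langle p(\uparrow,b,\uparrow|R,R')\,
(R'^T\vec\xi_\uparrow)(R\vec\zeta_\uparrow)^T\bigr\rangle ,
\end{align}
with $R$ and $R'$ averaged independently.

If port $b$ has the single Kraus operator $\alpha+\vec\beta\cdot\vec\sigma$,
the Pauli algebra gives $p_b=|\alpha|^2+|\vec\beta|^2$,
$\vec\xi_b+\vec\zeta_b=4\,\mathrm{Re}(\bar\alpha\vec\beta)$, and
\begin{align}
(T_b)_{kn}={}&(|\alpha|^2-|\vec\beta|^2)\delta_{kn}
+2\,\mathrm{Re}(\beta_k\bar\beta_n)\nonumber\\
&+2\epsilon_{knl}\,\mathrm{Im}(\bar\alpha\beta_l).
\end{align}
Choosing the overall phase so that $\alpha>0$, one obtains
\begin{equation}
\alpha=\tfrac12\sqrt{p_b+\Tr T_b},\quad
\beta_l=\frac{(\vec\xi_b+\vec\zeta_b)_l+i\epsilon_{lkn}(T_b)_{kn}}{4\alpha}.
\label{sol2}
\end{equation}
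If $\alpha=0$, the same formulae apply to $\cI_b\cK_{\sigma_k}$ for a suitable
$k$. Equations (\ref{sol1})--(\ref{sol2}) solve the problem of
Ref.~\cite{Sturzu} at any non-ideality and with an unknown source.

\subsection{The group generated by a port of type (I)}\label{sgroup}

Let $K=\{U_g\}$, with Lie algebra $\fk$ spanned by $iJ_x,iJ_y,iJ_z$. Let $S$ be
the semigroup generated by $K$ and $A$. Let $\fg$ be the real span of all
$w\fk w^{-1}$, $w\in S$.

We need the following classification (\cite{Dynkin}; see
\cite[Theorem~11.6]{Katz}). A semisimple complex subalgebra of
$\mathfrak{sl}_d$ that contains a nilpotent matrix with a single Jordan block
is one of
\begin{equation}
\mathfrak{sl}_2,\quad \mathfrak{sp}_d,\quad \mathfrak{so}_d,\quad
\fg_2,\quad \mathfrak{sl}_d.\label{list}
\end{equation}
Here $\mathfrak{sl}_2$ acts with spin $j$; $d\ge4$ is even for
$\mathfrak{sp}_d$; $d\ge5$ is odd for $\mathfrak{so}_d$; and $d=7$ for $\fg_2$.
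All these algebras are simple.

\begin{lemma}\label{Lgroup}
The space $\fg$ is a complex Lie algebra from the list (\ref{list}), and its
connected group $G$ satisfies $G^\dagger=G$. After rescaling $A$, the semigroup
$S$ lies in $G$ and has nonempty interior $\Omega=K\Omega K$.
\end{lemma}

\begin{proof}
The space $\fg$ is stable under conjugation by $S$. Being finite-dimensional,
it is also stable under conjugation by $S^{-1}$, and hence by every group
$wKw^{-1}$. Differentiation shows that it is a Lie algebra.

The algebra $\fg_{\mathbb C}=\fg+i\fg$ is traceless and acts irreducibly, so it
is semisimple. It contains $J_x+iJ_y$ and therefore occurs in (\ref{list}).
It is a sum of complexified multipole sectors, so it is stable under
$\tau(X)=-X^\dagger$.

The ideal $\fg\cap i\fg$ is either $\fg_{\mathbb C}$ or $0$. Suppose it is $0$.
Then $\fg$ is the fixed set of an antilinear automorphism $\sigma$, and
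$\sigma\tau$ is a linear automorphism that fixes $\fk$ pointwise. In
(\ref{list}) only $\mathfrak{sl}_d$ with $d\ge3$ has outer automorphisms. They
form one class, represented by $\Theta\tau$, which also fixes $\fk$. An inner
automorphism that fixes $\fk$ is trivial by Schur's lemma. Thus $\sigma=\tau$
or $\sigma=\Theta$.

Now $\sigma$ fixes $A\gamma A^{-1}$ for all $\gamma\in\fk$. If $\sigma=\tau$,
this says that $A^\dagger A$ commutes with $\fk$. If $\sigma=\Theta$, it says
that $A^{-1}\Theta(A)$ does. The matrix in question is then a scalar, contrary
to (I). Hence $\fg=\fg_{\mathbb C}$.

If $\fg=\mathfrak{sl}_d$, rescale $A$ to have determinant one. In the other
cases conjugation by $A$ is an inner automorphism of $\fg$, so $A$ is a
multiple of an element of $G$.

The last step is the accessibility argument of control theory \cite{JS}. For a
list $\mathbf k=(k_0,\dots,k_n)$ in $K$, put
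$w=k_0Ak_1\cdots Ak_n$ and $w_i=k_0A\cdots k_{i-1}A$, with $w_0=1$. The
differential of $\mathbf k\mapsto w$, translated to the identity, has image
$E(\mathbf k)=\sum_iw_i\fk w_i^{-1}$. This image contains $w\fk w^{-1}$. The
list that represents a product $ww'$ has image
$E(\mathbf k)+wE(\mathbf k')w^{-1}$. Choose $E(\mathbf k)$ of maximal
dimension. Then $wE(\mathbf k')w^{-1}\subset E(\mathbf k)$ for all
$\mathbf k'$, so $w\fg w^{-1}\subset E(\mathbf k)$ and $E(\mathbf k)=\fg$.
The product map is a submersion at $\mathbf k$, so $S$ has interior points.
Their set is $K$-invariant on both sides because $K\subset S$.
\end{proof}

In particular, any subgroup of $G$ that contains $S$ equals $G$. The semigroup
$S$ itself is not claimed to be all of $G$.

The highest-weight orbit $O=G|j\rangle$ is a connected complex manifold. For
$\mathfrak{sl}_2$ it consists of the nonzero multiples of spin coherent
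vectors. For $\mathfrak{sp}_d$ and $\mathfrak{sl}_d$ it consists of all nonzero
vectors. For $\mathfrak{so}_d$ and $\fg_2$ it consists of the nonzero null
vectors of a nondegenerate quadratic form.

\begin{lemma}\label{Llimit}
There are nonempty, $K$-invariant, open subsets $L,L'$ of $O$ such that
$|\psi\rangle\langle\varphi|$ is a limit of multiples of elements of $S$
whenever $\psi\in L$ and $\varphi\in L'$.
\end{lemma}

\begin{proof}
Since $J_z\in\fg$ has simple spectrum, the diagonal matrices of $G$ form a
maximal torus, and their $d$ entries are distinct characters of it. Conjugates
of this torus are dense in $G$. So $\Omega$ contains some $hth^{-1}$ with $t$
diagonal, and after a small change of $t$ its entries have distinct moduli.

The largest entry belongs to a vertex of the weight polytope. The vertices form
one orbit of the Weyl group, so we may arrange that this entry belongs to
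$|j\rangle$. The normalized powers of $hth^{-1}$ then converge to
$hPh^{-1}=|\psi_0\rangle\langle\varphi_0|$, with $\psi_0,\varphi_0\in O$.
Take $L=\Omega\psi_0$ and $L'=\Omega^\dagger\varphi_0$.
\end{proof}

The next fact is a case of Gichev's theorem \cite{Gichev}, which answers a
question from Ref.~\cite{GHV}. We include a proof.

\begin{lemma}\label{Lzero}
For any $\psi,\varphi\in\mathbb C^d$ there is a $g$ with
$\langle\varphi|U_g|\psi\rangle=0$.
\end{lemma}

\begin{proof}
The function $y(g)=\langle\varphi|U_g|\psi\rangle$ is a Laplace eigenfunction
on $SU(2)=S^3$ and has mean zero. If it had no zero, simple connectedness would
give $y=|y|e^{i\chi}$ with $\chi$ smooth and real. Then
$\mathrm{div}(|y|^2\nabla\chi)=\mathrm{Im}(\bar y\Delta y)=0$. Multiplying by
$\chi$ and integrating shows that $\chi$ is constant. The mean of $y$ would
then be nonzero.
\end{proof}

\subsection{Removal of the gauge}

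For a port of type (II), let $\Psi$ be its rotated, diagonal form. It
multiplies $|m\rangle\langle n|$ by a number of modulus at most
$\sqrt{f_mf_n}$, and it multiplies $P_m$ by $f_m$. Therefore
\begin{equation}
f_j^{-n}\Psi^n\longrightarrow\cK_P .\label{qnd}
\end{equation}

\begin{lemma}\label{Lgauge}
Let $D$ be an invertible, trace-preserving superoperator. If $D\Phi D^{-1}$ is
completely positive for $\Phi=\cR_1,\cR_2$ and for a calibrating port, then $D$
is a Wigner map.
\end{lemma}

\begin{proof}
\emph{Step 1.} By density, $D\cK_{U_g}D^{-1}$ is a channel for every $g$. Its
inverse is also a channel, so it is a unitary conjugation. We obtain a
continuous projective representation of $SU(2)$, which lifts to a unitary one.
Its commutant is one-dimensional, as is that of $U$. Hence it is irreducible
and equivalent to $U$. After composing $D$ with a unitary conjugation, we may
assume the form (\ref{cov}), with $\lambda_0=1$.

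\emph{Step 2.} Suppose that $\cK_{|\psi\rangle\langle\varphi|}$, with
$\psi,\varphi\ne0$, is a limit of positive multiples of products of rotations
and the port. Its conjugate by $D$ is then a positive map. This conjugate is
\[
Z\mapsto D(\psi\psi^\dagger)\,\Tr[D^{-1}(\varphi\varphi^\dagger)Z].
\]
Both $D(\psi\psi^\dagger)$ and $D^{-1}(\varphi\varphi^\dagger)$ have positive
trace. It follows that
\begin{equation}
D(\psi\psi^\dagger)\ge0,\qquad D^{-1}(\varphi\varphi^\dagger)\ge0.\label{pos}
\end{equation}

\emph{Step 3.} We claim that $D(P)$ and $D^{-1}(P)$ are states. For type (II)
this follows from (\ref{qnd}) and (\ref{pos}). For type (I) with
$\fg=\mathfrak{sl}_2$ it follows from Lemma~\ref{Llimit}, because $L$ and $L'$
then contain multiples of $|j\rangle$.

In the remaining cases, fix $\psi\in L$. By Lemma~\ref{Lzero} and the
$K$-invariance of $L'$, the set $L'\cap\psi^\perp$ is nonempty. It is open in
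$O\cap\psi^\perp$.

The closure of $O\cap\psi^\perp$ is either $\psi^\perp$ or a quadric in
$\psi^\perp$ of rank at least $d-2\ge3$. In both cases it is irreducible and
spans $\psi^\perp$. So $L'\cap\psi^\perp$ contains a connected complex manifold
$Q$ that spans $\psi^\perp$. Consider a Hermitian form $b$ on $\psi^\perp$ with
$b(\varphi,\varphi)=0$ on $Q$. The function $b(\varphi,\varphi')$ is
holomorphic in one argument and antiholomorphic in the other, so it vanishes on
$Q\times Q$, and $b=0$. Consequently the matrices $\varphi\varphi^\dagger$,
$\varphi\in Q$, span all Hermitian matrices supported on $\psi^\perp$. This
space has dimension $(d-1)^2$.

For $\varphi\in Q$, self-adjointness of $D$ gives
\[
\Tr[D(\psi\psi^\dagger)D^{-1}(\varphi\varphi^\dagger)]
=|\langle\varphi|\psi\rangle|^2=0 .
\]
By (\ref{pos}), $D^{-1}(\varphi\varphi^\dagger)$ is supported on the kernel of
$D(\psi\psi^\dagger)$. Since $D^{-1}$ is injective, this kernel has dimension at
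least $d-1$. Thus $D(\psi\psi^\dagger)$ has rank one for all $\psi\in L$.

Its $2\times2$ minors are real-analytic functions on the connected manifold
$O$. They vanish on the open set $L$, and hence at $|j\rangle$. So $D(P)$ has
rank one and trace one, and is a state. Exchanging $(D,L)$ with $(D^{-1},L')$
gives the same for $D^{-1}(P)$.

\emph{Step 4.} The mean values of $J_z$ in these two states are $\lambda_1j$
and $j/\lambda_1$. Both lie in $[-j,j]$, so $\lambda_1=\pm1$ and
$D(P)=P_{\pm j}$. Hence $D=\id$ or $D=\Theta$.
\end{proof}

\subsection{Rigidity to first order}

A linear error bound also requires that positivity be violated at first order
in the gauge. Write $\tr$ for the trace of a superoperator, and put
$\langle\Phi,Y\rangle=\tr(\Phi\cK_Y)$. Since
$\langle\cK_M,Y\rangle=|\Tr MY|^2$, this pairing is nonnegative for completely
positive $\Phi$. We call the maps $Z\mapsto i[H,Z]$, $H\in\Herm$, Hamiltonian.

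\begin{lemma}\label{Lfirst}
Let $\Lambda$ be a superoperator with $\Tr\Lambda(Z)=0$ for all $Z$. Suppose
that
\begin{equation}
\langle\Phi,Y\rangle=0\ \Longrightarrow\
\langle[\Lambda,\Phi],Y\rangle\ge0\label{tan}
\end{equation}
for $\Phi=\cR_1,\cR_2$ and for a calibrating port. Then $\Lambda$ is
Hamiltonian.
\end{lemma}

\begin{proof}
Consider the Hermitian form $q(X)=\tr(\Lambda\cK_X)$ on traceless matrices.
Expand $\Lambda(Z)=\sum c_{\mu\nu}E_\mu ZE_\nu^\dagger$ in an orthonormal basis
with $E_0\propto1$. Then $q=0$ means that $c_{\mu\nu}=0$ for $\mu,\nu\ge1$, so
that $\Lambda(Z)=BZ+ZB^\dagger$. The trace condition gives $B^\dagger=-B$. Thus
$q=0$ implies that $\Lambda$ is Hamiltonian.

For $\Phi=\cK_M$ with $M$ invertible, put $X=MY$ in (\ref{tan}). This gives
\begin{equation}
q(X)\ge q(M^{-1}XM)\qquad(\Tr X=0).\label{contr}
\end{equation}
By iteration and density, (\ref{contr}) holds for every $M\in K$. Applying it
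to $M$ and $M^{-1}$ shows that $q$ is $K$-invariant.

\emph{Type (I).} The form $q_A(X)=q(X)-q(A^{-1}XA)$ is positive semidefinite.
Let $X_g$ be the traceless part of $AU_g$. Then $A^{-1}X_gA=U_gX_gU_g^{-1}$,
so $q_A(X_g)=0$. The $U_g$ span all matrices, so the $X_g$ span the traceless
ones, and $q_A=0$.

Hence $q$ is invariant under $S$ and, by Lemma~\ref{Lgroup}, under $G$. Its
polarization satisfies
\[
q([\gamma,X],X')+q(X,[\gamma,X'])=0\qquad(\gamma\in\fg).
\]
Comparing this identity for $\gamma$ and $i\gamma$ gives $q([\gamma,X],X')=0$.
Commutators with $\fk$ span all traceless matrices, so $q=0$.

\emph{Type (II).} Let $\bar\Lambda$ be the average of $\Lambda$ over conjugation
by rotations. It has the same form $q$, so $\Lambda-\bar\Lambda$ is Hamiltonian.
Hamiltonian maps satisfy (\ref{tan}) with equality, since their flows preserve
complete positivity in both directions. Therefore $\bar\Lambda$ satisfies
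(\ref{tan}) for the port. As $\bar\Lambda$ commutes with rotations, it also
does so for $\Psi$.

The choice $Y=|m\rangle\langle n|$, $m\ne n$, gives
\[
(f_m-f_n)\Tr[P_n\bar\Lambda(P_m)]\ge0 .
\]
The trace is symmetric in $m,n$ by (\ref{cov}). Hence
$\Tr[P_n\bar\Lambda(P)]=0$ for $n\ne j$. The matrix $\bar\Lambda(P)$ is diagonal
and traceless, so it vanishes, and $\bar\Lambda=0$.
\end{proof}

\subsection{Proof of the theorem}\label{sproof}

\emph{Part (a).} The span $W$ of the matrices $\Phi_u(\rho)$ is invariant under
rotations and ports. It contains the rotation average of $\rho$, and so
contains $1$. For type (II) it contains $P$, by (\ref{qnd}), so $W=\Herm$.

For type (I), $W$ is invariant under $\cK_h$ for all $h\in G$, by
Lemma~\ref{Lgroup}. It is therefore invariant under
$Z\mapsto\gamma Z+Z\gamma^\dagger$ for $\gamma\in\fg$. Using both $\gamma$ and
$i\gamma$ shows that $W+iW$ is stable under left multiplication by $\vec J$.
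So again $W=\Herm$.

The span obtained with at most $n$ passes is a sum of multipole sectors. It
contains the sector $\ell=0$ and grows strictly with $n$ until it equals $W$.
Hence $d-1$ passes suffice. The same argument applies to the effects
$\Phi_v^\dagger(1)$. Choosing bases that contain $\rho$ and $1$ proves (a).

\emph{Part (b).} Let $\mathsf S$ have columns $\Phi_{u_i}(\rho)$, and let
$\mathsf E$ have rows $\Tr\circ\,\Phi_{v_k}$. The data are the entries of
$\mathsf H=\mathsf{ES}$ and of $\mathsf E\Phi_x\mathsf S$. Let $\delta$ be the
maximum in (\ref{main}).

The corresponding matrices $\mathsf E',\mathsf S'$ of $\fM'$ are bounded
uniformly in $\fM'$, and $\mathsf E'\mathsf S'=\mathsf H+O(\delta)$. For small
$\delta$ they thus have uniformly bounded inverses. The map
$D=\mathsf E'^{-1}\mathsf E$ preserves the trace, because $v_1$ is empty. Both
$D$ and $D^{-1}$ are uniformly bounded, and
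$\mathsf S'=D\mathsf S+O(\delta)$. It follows that
\begin{equation}
\rho'=D\rho+O(\delta),\qquad
\Phi'_x=D\Phi_xD^{-1}+O(\delta).\label{lin}
\end{equation}

Suppose that no constant $C$ exists. Then there are models $\fM_n$ with
$\dist(\fM,\fM_n)>n\delta_n$. Distances are bounded, so $\delta_n\to0$. Replace
each $\fM_n$ by an equivalent model, so that $t_n=\|D_n-\id\|$ is the minimum of
$\|\cW D_n-\id\|$ over Wigner maps.

By (\ref{lin}) and Lemma~\ref{Lgauge}, every limit point of $D_n$ is a Wigner
map. Hence $t_n\to0$. Also $\dist(\fM,\fM_n)=O(t_n+\delta_n)$, so $t_n>0$ for
large $n$ and $\delta_n/t_n\to0$. Along a subsequence,
$(D_n-\id)/t_n\to\Lambda$, where $\|\Lambda\|=1$ and $\Tr\Lambda(Z)=0$. The
maps of $\fM_n$ are
\[
\Phi_x+t_n[\Lambda,\Phi_x]+o(t_n).
\]
They are completely positive, so (\ref{tan}) holds. By Lemma~\ref{Lfirst},
$\Lambda$ is Hamiltonian.

The function $s\mapsto\|e^{s\Lambda}D_n-\id\|^2$ is then minimal at $s=0$. Thus
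$\Lambda D_n$ is orthogonal to $D_n-\id$. Dividing by $t_n$ and passing to the
limit gives $\|\Lambda\|^2=0$, a contradiction. \qed

\subsection{Number of passes and finite data}

Three passes suffice if each multipole occurs in some effect and in some
output $\cI_a(1)$. Indeed, one pass then gives the full span on each side in
part (a). This condition holds for the ideal filter of any spin, for all
instruments near it, and for generic instruments. If the unknown source also
contains every multipole, two passes suffice.

For an unpolarized source, three passes are necessary to determine a port of
type (I). Words with at most two passes involve $A$ only through $A^\dagger A$
and $AA^\dagger$. These are unchanged by $A\mapsto Ae^{isA^\dagger A}$, which
gives an inequivalent model for small $s\ne0$.

The exponent one in (\ref{main}) cannot be improved, because the probabilities
are Lipschitz functions of the model. The bound also covers devices that meet
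the hypotheses only approximately. Let the true model be within distance $\eta$
of a model $\fM$ as in the theorem. Estimate each probability from $N$ runs. By
Hoeffding's inequality, with probability at least $1-\epsilon$ all the errors
are at most
\begin{equation}
\delta_N=\sqrt{\frac{\ln[2(r+3)d^4/\epsilon]}{2N}} .
\end{equation}
Choose a model that minimizes the largest deviation from the observed
frequencies. Its probabilities are within $2\delta_N$ of the true ones. Applying
(\ref{main}) and the triangle inequality, it lies within
\begin{equation}
C'(\eta+\delta_N)
\end{equation}
of the true model, where $C'$ depends only on $\fM$ and the chosen words.

\subsection{Necessity of the hypotheses}\label{ssharp}

Condition (I) is the exact criterion among invertible Kraus operators with
$\|A\|<1$. If $A$ is a multiple of a unitary, then
$D=\Pi_0+\mu(\id-\Pi_0)$ commutes with $\cK_A$ and with rotations. If
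$\Theta(A)$ is a multiple of $A$, the same is true of
$D=\frac12(\id+\Theta)+\frac\mu2(\id-\Theta)$.

In either case, complete the instrument by a port with positive definite Choi
matrix, and take a source of full rank with $\Tr(\rho\vec J)\ne0$. For $\mu$
near $1$, conjugation by $D$ gives another physical model with the same
probabilities. It is inequivalent for $\mu\ne1$, since the source polarization
is multiplied by $\mu$. The same construction applies if all ports have
positive definite Choi matrices, so some condition on the ports is unavoidable.

Invertibility cannot simply be dropped from (I). Take $j=3/2$. All four
multipoles of $P_{1/2}$ are nonzero, so there is an invertible map (\ref{cov})
with $\lambda_0=1$ and $D(P_{3/2})=P_{1/2}$. By Carath\'eodory's theorem there
are finitely many weights $c_a>0$ and rotations $U_a$ with
$\sum_ac_aU_aP_{1/2}U_a^\dagger=1$. The instruments with Kraus operators
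\begin{equation}
\sqrt{c_a}\,|\tfrac32\rangle\langle\tfrac12|U_a^\dagger
\qquad\text{and}\qquad
\sqrt{c_a}\,|\tfrac12\rangle\langle\tfrac32|U_a^\dagger
\end{equation}
are conjugate by $D$. With an unpolarized source they give the same
probabilities for all words. They are inequivalent, because their outgoing
beams have polarizations $3/2$ and $1/2$.

\section{Conclusion}

A non-ideal SG experiment of any spin is determined by its own successive
measurements as soon as one port is calibrating. The source, the rotations and
all other ports are determined together with it, and no gauge remains beyond a
change of basis. For spin $1/2$ this gives exact Kraus parameters in place of
the first-order relations of Ref.~\cite{Sturzu}. For higher spin it shows that
rotations and one leaky port can do the work previously assigned to universal
control, pure states or sharp measurements.

The result assumes that the dimension is known and that each component acts in
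the same way at every use. The constant $C$ depends on the device, and the proof
gives no explicit value for it. Bounding it in terms of $j$ and the leakage,
and classifying the calibrating ports with singular Kraus operators, remain
open.

\end{document}
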